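# Robust Voting Rules with Optimal Error and Sample Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to learn a Mallows model on $n$ alternatives when an $\epsilon$-fraction of the ballots is adversarial. Liu and Moitra gave a polynomial time estimator with total variation error $O(\epsilon\log(1/\epsilon))$ from $\widetilde O(n^2/\epsilon^2)$ ballots. We give a polynomial time estimator whose error from $s$ ballots is $O(\epsilon\sqrt{\log(1/\epsilon)}+\sqrt{n/s})$. If the adversary can add ballots but cannot remove honest ones, as with a coalition of strategic voters, the error is $O(\epsilon+\sqrt{n/s})$, which no estimator can improve. Both bounds are cases of a single tradeoff between insertions and deletions, and we prove a matching statistical query lower bound along the whole tradeoff. The main idea is to use bounded statistics of the ballots and to cancel their bias by simulating an election from the current estimate.

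## 1 Introduction

### 1.1 Background

An election can be read as a statistical experiment. There is a correct order on the alternatives, each voter reports a noisy copy of it, and a voting rule is an estimator. This view goes back to Condorcet. Its standard noise model is the Mallows model [Mal57], for which the maximum likelihood estimator is the Kemeny rule [You95].

Voters need not follow the noise model, and some may coordinate to move the outcome. Liu and Moitra [LM21] brought algorithmic robust statistics [DKK+16, LRV16] to this problem. They showed that a Mallows model can be learned in polynomial time to total variation distance $O(\epsilon\log(1/\epsilon))$ from $(n/\epsilon)^2\,\mathrm{polylog}(n/\epsilon)$ ballots, even after an $\epsilon$-fraction of them has been replaced.

Two gaps remain. Their rule needs quadratically many voters. It also allows a coalition an influence that exceeds its share of the electorate by a logarithmic factor. That factor is built into estimating the mean position of an alternative, because positions have exponential tails. So we ask:

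> *How much influence must an efficient voting rule concede to dishonest voters, and how many ballots does it need to reach that limit?*

### 1.2 Our Results

A ranking $\pi$ of $[n]$, $n\ge2$, has position vector $v_\pi=(\pi^{-1}(1),\dots,\pi^{-1}(n))$. The Kendall distance $d(\pi,\sigma)$ counts the pairs that $\pi$ and $\sigma$ order differently.

**Definition 1.1 (Mallows model).** For $\phi\in[0,1]$ and a ranking $\sigma$, the distribution $M(\phi,\sigma)$ gives $\pi$ probability proportional to $\phi^{d(\pi,\sigma)}$. Its *scale* is $\ell(\phi)=\min\{n,1/(1-\phi)\}$.

The scale is the order of the typical displacement of an alternative. We give the adversary separate budgets for insertions and deletions.

**Definition 1.2 (Contamination).** Let $0\le\eta\le\epsilon$. An *$(\epsilon,\eta)$-corrupted sample* starts from $s$ independent draws, called the clean sample. An adversary inspects them, deletes at most $\eta s$, inserts at most $\epsilon s$ arbitrary points, and reorders the result.

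The case $\eta=\epsilon$ contains the strong contamination model of [LM21].

**Theorem 1.3 (Main).** *There is an absolute constant $C_0$ such that the following holds. Let $0\le\eta\le\epsilon\le1/8$, $0<\gamma<1/2$ and $s\ge C_0(n+\log(1/\gamma))$. Put*
$$\xi=\epsilon+\sqrt{\frac{n+\log(1/\gamma)}{s}},\qquad \alpha=\xi+\sqrt{\epsilon\eta\log(1/\epsilon)} .$$
*Given $s,\epsilon,\eta,\gamma$ and an $(\epsilon,\eta)$-corrupted sample from an unknown $M(\phi,\sigma)$, a randomized $\mathrm{poly}(s)$ time algorithm outputs $(\tilde\phi,\tilde\sigma)$ such that, with probability at least $1-\gamma$,*

*(a) $(1-\phi)\|v_{\tilde\sigma}-v_\sigma\|=O(\alpha)$ and $|\tilde\phi-\phi|=O\big(\min\{\xi,\ \alpha/\ell(\phi)\}/\sqrt n\big)$;*

*(b) $D_{\rm TV}(M(\tilde\phi,\tilde\sigma),M(\phi,\sigma))=O(\alpha)$.*

*In time $2^{O(n)}\mathrm{poly}(s)$, the same holds with $\xi$ in place of $\alpha$.*

Running times count real arithmetic operations, including eigenvector computations. Taking $\gamma=(\epsilon/n)^8$ and $s=O((n+\log(1/\epsilon))/\epsilon^2)$ recovers every conclusion of the main theorem of [LM21]. With $\gamma=e^{-n}$ the comparison is as follows.

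| | Adversary | Error | Ballots |
|---|---|---|---|
| [LM21] | replaces ballots | $O(\epsilon\log(1/\epsilon))$ | $\widetilde O(n^2/\epsilon^2)$ |
| Theorem 1.3 | replaces ballots | $O(\epsilon\sqrt{\log(1/\epsilon)})$ | $O(n/(\epsilon^2\log(1/\epsilon)))$ |
| Theorem 1.3 | $\eta\le\epsilon/\log(1/\epsilon)$ | $O(\epsilon)$ | $O(n/\epsilon^2)$ |

Our second result accounts for each term of the error. A statistical query (SQ) algorithm accesses the corrupted distribution only by asking for expectations of functions with values in $[-1,1]$. The answers are accurate up to a tolerance $\theta$.

**Theorem 1.4 (Lower bounds).** *Measure the error either in total variation distance or by $(1-\phi)\|v_{\tilde\sigma}-v_\sigma\|$. The following hold even if $\phi$ is known.*

*(a) For $s\ge n$ and $\epsilon\le1/8$, every estimator has error $\Omega(\epsilon+\sqrt{n/s})$ with probability at least $1/3$ on some instance with $\eta=0$.*

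*(b) For every integer $k\ge2$ there is $c_k>0$ with the following property. Fix $0<\eta\le\epsilon\le1/8$ and let $n$ be sufficiently large. If an SQ algorithm achieves error $c_k\sqrt{\epsilon\eta\log(1/\epsilon)}$ with probability $2/3$ on every instance, using $q$ queries of tolerance $\theta$, then $q/\theta^2\ge n^k$.*

### 1.3 Interpretation of Results

**Coalitions.** Colluding voters choose their own ballots, but they cannot erase anyone else's. This is the case $\eta=0$.

**Corollary 1.5.** *Suppose there are $N\ge3C_0n$ voters, and a fixed set of at most $f\le N/9$ of them collude after seeing all other ballots. The others vote independently according to $M(\phi,\sigma)$. Given $f$, a polynomial time voting rule satisfies, with probability at least $1-e^{-n}$,*
$$(1-\phi)\|v_{\tilde\sigma}-v_\sigma\|=O\big(f/N+\sqrt{n/N}\big).$$

This is Theorem 1.3 with $s=N-f$, $\epsilon=f/s$ and $\eta=0$. The corresponding bound in [LM21] is $O(\frac fN\log\frac Nf)+\widetilde O(n/\sqrt N)$. Up to sampling noise, then, the influence of a coalition can be held to a constant times its share of the vote.

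**The sense in which the bounds are optimal.** The two theorems show that the minimax error at constant confidence is $\Theta(\epsilon+\sqrt{n/s})$ for every $\eta\le\epsilon$. We attain it in polynomial time when $\eta\le\epsilon/\log(1/\epsilon)$. For larger $\eta$, the extra term is proved necessary only for SQ algorithms. All the lower bounds are worst case over $\phi$. If $\phi$ is bounded away from $1$ and $\epsilon$ is small, pairwise majorities already recover $\sigma$ from $O(\log n)$ ballots.

### 1.4 Related Work

Learning a Mallows model without corruptions is studied in [BM09, CPS13, BFSZ19]. The closest work is [LM21], and we know of no later improvement of its guarantees. From it we take the $L_2$ metric on position vectors, the splitting of a position vector into two adjustment vectors, the plan of refining a rough estimate, and Fact 3.3 below. Other work on robust rank aggregation treats breakdown functions [GCIC23], the Bradley–Terry model [DRA22] and decentralized protocols [LVCC26].

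For the mean of a spherical Gaussian, error $O(\epsilon\sqrt{\log(1/\epsilon)})$ under replacement is due to [DKK+16], and error $O(\epsilon)$ under insertion is due to [DKK+18]. Section 5 uses the multi-directional filter of [DKK+18], in the weighted form of [DKPP23]. Those algorithms finish with directional medians and so rely on symmetry, which ballots lack. For general subgaussian distributions, error $O(\epsilon)$ is impossible (see [DKPP23]).

Filtering after coordinatewise clipping appears in [NST23], again for symmetric distributions. Characteristic functions were used for robust mean estimation in [Bah21]. Minimum distance fitting [DL88] and Le Cam's device of discretizing a preliminary estimate [vdV98, §5.7] are classical. Our SQ lower bound follows the moment matching method of [DKS17] and its discrete version [DKS22].

## 2 Technical Overview

As in [LM21], it is enough to estimate the mean position vector, sort its entries, and then fit $\phi$. Suppose that we already hold a model $Q=M(\psi,\tau)$ within Hellinger distance $\delta$ of the true model $P$. We want to halve $\delta$.

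### 2.1 Cancelling Bias by Simulation

If a statistic has small variance under both $P$ and $Q$, then its two means differ by much less than $\delta$. We can therefore compute its mean under $Q$ and never estimate it from the ballots. We use this observation twice.

First, we clip the displacements relative to $\tau$ at a constant multiple of the scale. The clipped vector is subgaussian. The discarded part may have a mean of norm about $\sqrt n$ in units of the scale, so it cannot be ignored. But its variance is small in every direction, so we can read its mean off $Q$. This replaces $\log(1/\epsilon)$ by $\sqrt{\log(1/\epsilon)}$.

Second, the multi-directional filter estimates the mean outside a subspace of logarithmic dimension. Inside that subspace we replace each linear statistic $t$ by the bounded statistic $R\sin(t/R)$. The difference again has small variance, and $Q$ supplies its mean. This takes the place of symmetry, and it removes the remaining logarithm when deletions are rare.

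### 2.2 Reusing a Linear Number of Ballots

The ranking $\tau$ depends on the data. Splitting the sample does not restore independence, since the adversary sees every part. A union bound over all rankings would cost a factor of $\log n$. We instead round each estimate of the mean to a lattice whose mesh matches the current accuracy. Only $e^{O(n)}$ lattice points lie near the true mean, so only $e^{O(n)}$ rankings can occur in a round.

### 2.3 Paper Organization

Section 3 collects properties of Mallows models, and Section 4 analyzes clipping. Section 5 gives a mean estimator for any subgaussian distribution that is close to a known one. Section 6 presents the algorithm, and Section 7 completes the proof of Theorem 1.3. Theorem 1.4 is proved in Appendix A.

## 3 Basic Properties of Mallows Models

### 3.1 Notation

The letters $C,c$ denote positive absolute constants that may change from line to line. Numbered constants are fixed. Norms are Euclidean for vectors and spectral for matrices. The true model is $P=M(\phi,\sigma)$, and we write
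$$\ell=\ell(\phi),\qquad \mu=\mathbb E_P v_\pi,\qquad \rho(\tau)=(1-\phi)\|v_\tau-v_\sigma\| .$$
The ranking $\mathrm{sort}(y)$ lists the alternatives in increasing order of $y[i]$, with ties broken by label.

A random vector $X$ is *$r$-subgaussian* if $\mathbb E e^{\langle u,X-\mathbb EX\rangle}\le e^{r^2\|u\|^2/2}$ for all $u$. By Hölder's inequality, the sum of an $r$-subgaussian and an $r'$-subgaussian vector is $(r+r')$-subgaussian, whatever their dependence.

The Hellinger distance $H(Q,Q')=\|\sqrt Q-\sqrt{Q'}\|$ is a metric. It does not increase when a function is applied to the samples, and $D_{\rm TV}\le H\le\sqrt{D_{\rm KL}}$.

**Claim 3.1.** *If $H=H(Q,Q')\le1/2$, then every function $f$ satisfies*
$$|\mathbb E_Qf-\mathbb E_{Q'}f|\le2H\sqrt{\mathrm{Var}_Qf+\mathrm{Var}_{Q'}f}.$$

*Proof.* Shift $f$ so that its two means are $\pm\Delta/2$. Factoring $Q-Q'=(\sqrt Q-\sqrt{Q'})(\sqrt Q+\sqrt{Q'})$ and applying Cauchy–Schwarz gives $\Delta^2\le2H^2(\mathrm{Var}_Qf+\mathrm{Var}_{Q'}f+\Delta^2/2)$. Rearrange. ∎

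### 3.2 Insertions and Adjustment Vectors

Let $v_\pi^{\leftarrow\tau}[i]$ count the alternatives that precede $i$ in $\tau$ and follow it in $\pi$. Let $v_\pi^{\rightarrow\tau}[i]$ count those that follow $i$ in $\tau$ and precede it in $\pi$. These *adjustment vectors* satisfy
$$v_\pi=v_\tau+v_\pi^{\rightarrow\tau}-v_\pi^{\leftarrow\tau},\qquad d(\pi,\tau)=\sum_i v_\pi^{\leftarrow\tau}[i].$$
Let $\mathcal D_{j,x}$ be the distribution on $\{0,\dots,j-1\}$ that gives $t$ probability proportional to $x^t$.

**Fact 3.2 ([DPR04]).** *One can sample $M(x,\tau)$ by inserting $\tau(1),\dots,\tau(n)$ in turn, placing $\tau(j)$ ahead of exactly $D_j$ of the alternatives already present, where the $D_j\sim\mathcal D_{j,x}$ are independent. Hence $v_\pi^{\leftarrow\tau}$ has independent entries with laws $\mathcal D_{j,x}$, $j\in[n]$. By reversal symmetry, so does $v_\pi^{\rightarrow\tau}$.*

We have $D_j<n$ and $\Pr[D_j\ge t]\le x^t$. Also $1+x+\dots+x^{j-1}\ge\frac12\min\{j,1/(1-x)\}$. Therefore
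$$\Pr[D_j\ge t\,\ell(x)]\le e^{1-t}\quad(t\ge0),\qquad\qquad \max_t\Pr[D_j=t]\le\frac4{\ell(x)}\quad(j>n/2).\tag{1}$$

**Fact 3.3 ([LM21, §§3, 4, 6, 7]).** *For all rankings $\sigma,\tau$ and all $\phi,\psi\in[0,1]$:*

1. *If $\phi\ge1/2$, then $D_{\rm KL}(M(\phi,\sigma)\,\|\,M(\phi,\tau))\le C(1-\phi)^2\|v_\tau-v_\sigma\|^2$.*
2. *$\|v_\tau^{\leftarrow\sigma}+v_\tau^{\rightarrow\sigma}\|\le2\|v_\tau-v_\sigma\|$.*
3. *$c\min\{1,\sqrt n\,|\phi-\psi|\}\le D_{\rm TV}(M(\phi,\tau),M(\psi,\tau))\le n^2|\phi-\psi|$.*

If $\phi<1/2$ and $\tau\ne\sigma$, then $\rho(\tau)\ge1/2$. So for every $\phi$,
$$H(P,M(\phi,\tau))\le C\rho(\tau).\tag{2}$$

### 3.3 From Mean Positions to the Ranking

**Lemma 3.4.** *Under $P$:*

1. *$\mathrm{Cov}(v_\pi)\preceq C\ell^2I$, and $\Pr[v_\pi[i]=p]\le4/\ell$ for all $i,p$.*
2. *$\rho(\mathrm{sort}(y))\le128\|y-\mu\|/\ell$ for every $y\in\mathbb R^n$.*

*Proof.* Relabel so that $\sigma$ is the identity. By Fact 3.2 and (1), both adjustment vectors have covariance at most $C\ell^2I$. This gives the covariance bound. For the bound on point probabilities, we may assume $i>n/2$ by reversal. Condition on all $D_j$ with $j\ne i$. The final position of $i$ is then an injective function of $D_i$, and (1) applies.

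For the second part, let $G=v_\pi[j+1]-v_\pi[j]$. Exchanging the labels $j$ and $j+1$ in a ranking with $G>0$ negates $G$ and adds exactly one inversion. Thus $\mathbb EG=\frac{1-\phi}{1+\phi}\mathbb E|G|$. By reversal, assume $j+1>n/2$. When $j+1$ is inserted, at most $\ell/8$ slots put it within distance $\ell/16$ of $j$. These slots have total probability at most $1/2$, and later insertions cannot reduce the distance. So $\mathbb E|G|\ge\ell/32$, and
$$\mu[j+1]-\mu[j]\ge(1-\phi)\ell/64 .$$
Let $\tau=\mathrm{sort}(y)$ and $\mu'[i]=\mu[v_\tau[i]]$. The rearrangement inequality gives $\|y-\mu'\|\le\|y-\mu\|$. Hence $\ell\rho(\tau)/64\le\|\mu'-\mu\|\le2\|y-\mu\|$. ∎

### 3.4 Changing the Scaling Parameter

Write $W=d(\pi,\tau)$. A subscript $x$ refers to $\pi\sim M(x,\tau)$, and $m(x)=\mathbb E_xW$. The law of $W=\sum_jD_j$ does not depend on $\tau$. Differentiating the density gives
$$\tfrac{d}{dx}\mathbb E_xf=\mathrm{Cov}_x(f,W)/x .\tag{3}$$
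The function $1/\ell(x)=\max\{1/n,1-x\}$ is $1$-Lipschitz, so
$$|x-\phi|\le1/(4\ell)\quad\Longrightarrow\quad \ell/2\le\ell(x)\le2\ell.\tag{4}$$

**Claim 3.5.** *We have $c\,x\,n\ell(x)^2\le\mathrm{Var}_xW\le Cn\ell(x)^2$ and $\mathbb E_x(W-m(x))^4\le Cn^2\ell(x)^4$.*

*Proof.* The upper bounds follow from independence and (1). For the lower bound, take $j>n/2$. If $\ell(x)\ge16$, then by (1) the variable $D_j$ is at least $\ell(x)/32$ from its mean with probability at least $1/2$. Otherwise $\mathrm{Var}\,D_j\ge\Pr[D_j=0]\Pr[D_j=1]\ge x/256$. In both cases $\mathrm{Var}\,D_j\ge cx\ell(x)^2$. ∎

**Lemma 3.6.** *For all $\psi\in[0,1]$,*
$$D_{\rm TV}(M(\phi,\tau),M(\psi,\tau))\ge c\min\{1,\ell\sqrt n\,|\psi-\phi|\}.$$
*If $\phi\ge1/2$ and $|\psi-\phi|\le1/(4\ell)$, then also $H(M(\phi,\tau),M(\psi,\tau))\le C\ell\sqrt n\,|\psi-\phi|$.*

*Proof.* If $\phi<1/2$, then $\ell\le2$ and Fact 3.3(3) applies. So let $\phi\ge1/2$ and put $V=\ell\sqrt n$. For $|x-\phi|\le1/(4\ell)$ we have $x\ge1/4$. For these $x$, Claim 3.5, (4) and Hölder's inequality give
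$$\mathrm{Var}_xW\le CV^2,\qquad\mathbb E_x|W-m(x)|\ge cV.$$
The derivative in $x$ of the vector $\sqrt{M(x,\tau)}$ has norm $\sqrt{\mathrm{Var}_xW}/(2x)\le CV$. This proves the Hellinger bound.

Now let $f=\mathbf 1[W>m(\phi)]$. By (3), $\mathbb E_xf$ is nondecreasing on $[0,1]$. For $x$ as above, (3) also gives $|m(x)-m(\phi)|\le CV^2|x-\phi|$. Hence
$$\mathrm{Cov}_x(f,W)\ge\tfrac12\mathbb E_x|W-m(x)|-|m(x)-m(\phi)|\ge cV$$
whenever $|x-\phi|$ is at most a small constant times $1/V$. Integrating (3) from $\phi$ towards $\psi$ proves the first bound. ∎

## 4 Tail Bounds on the Clipped Position Vector

Fix $w\ge\ell$ and $T\ge1$. For a ranking $\tau$, split $v_\pi/w=Y^\tau(\pi)+Z^\tau(\pi)$, where
$$Y^\tau=\frac{v_\tau+\min(v_\pi^{\rightarrow\tau},Tw)-\min(v_\pi^{\leftarrow\tau},Tw)}{w},\qquad Z^\tau=\frac{(v_\pi^{\rightarrow\tau}-Tw)_+-(v_\pi^{\leftarrow\tau}-Tw)_+}{w}.$$
All operations are entrywise. By Fact 3.2, the mean of $Z^\tau$ under any $M(\psi,\tau)$ can be computed exactly in polynomial time.

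**Lemma 4.1.** *Let $\rho(\tau)\le1/4$ and $Q=M(\psi,\tau)$.*

1. *$Y^\tau$ is $2T$-subgaussian under both $P$ and $Q$.*
2. *If $\ell(\psi)\le2w$ and $H(P,Q)\le\delta\le1/2$, then $\|\mathbb E_PZ^\tau-\mathbb E_QZ^\tau\|\le C\delta\,(e^{-T/4}+\rho(\tau))$.*

*Proof.* We first show that for every ranking $\pi$,
$$\|Y^\tau(\pi)-Y^\sigma(\pi)\|=\|Z^\tau(\pi)-Z^\sigma(\pi)\|\le4\rho(\tau).\tag{5}$$
If $\ell=n$, nothing is clipped and $Z^\tau=Z^\sigma=0$. Otherwise $1/w\le1-\phi$. Replacing $\sigma$ by $\tau$ changes entry $i$ of either adjustment vector by at most the number of alternatives whose order relative to $i$ changes. That number is $v_\tau^{\leftarrow\sigma}[i]+v_\tau^{\rightarrow\sigma}[i]$, so Fact 3.3(2) gives (5).

Under $Q$, the vector $Y^\tau$ is a constant plus the difference of two vectors, each with independent entries in $[0,T]$. By Hoeffding's lemma it is $T$-subgaussian. The same holds for $Y^\sigma$ under $P$. By (5), $Y^\tau-Y^\sigma$ has norm at most $1$, so it is $1$-subgaussian. This proves the first part.

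If $D\sim\mathcal D_{j,x}$ and $\ell(x)\le2w$, then (1) gives
$$\mathbb E(D/w-T)_+^2\le\int_0^\infty2t\,e^{1-(T+t)/2}\,dt\le Ce^{-T/2}.$$
Let $u$ be a unit vector. Using independence within each adjustment vector, $\langle u,Z^\tau\rangle$ under $Q$ and $\langle u,Z^\sigma\rangle$ under $P$ have standard deviation at most $Ce^{-T/4}$. By (5), $\langle u,Z^\tau\rangle$ under $P$ has standard deviation at most $Ce^{-T/4}+4\rho(\tau)$. Apply Claim 3.1. ∎

## 5 Robust Mean Estimation Near a Reference Distribution

In this section only, $P$ and $Q$ are arbitrary finitely supported distributions on $\mathbb R^n$, with means $\mu_P$ and $\mu_Q$.

### 5.1 Regular Samples

**Definition 5.1.** Points $x_1,\dots,x_s$ are *$\zeta$-regular* for $P$ if the vectors $g_j=x_j-\mu_P$ satisfy the following, where $C_1$ is a large absolute constant.

- **(R1)** $\|\frac1s\sum_jg_j\|\le C_1\zeta$ and $\|\frac1s\sum_jg_jg_j^{\mathsf T}-\mathrm{Cov}(P)\|\le C_1\zeta$.
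- **(R2)** $|\frac1s\sum_je^{i\langle u,g_j\rangle}-\mathbb E_Pe^{i\langle u,x-\mu_P\rangle}|\le C_1\zeta$ whenever $\|u\|\le1$.
- **(R3)** For all $p\in(0,1]$, all $a\in[0,1]^s$ with $\sum_ja_j\le ps$, and all orthogonal projections $\Pi$ of rank $r\ge1$,
$$\frac1s\sum_ja_j\|\Pi g_j\|^2\le C_1\big(pr+p\log(e/p)+r\zeta^2\big).$$

**Lemma 5.2.** *If $P$ is $1$-subgaussian, $\zeta\le1$ and $s\ge n/\zeta^2$, then $s$ independent draws from $P$ are $\zeta$-regular with probability at least $1-e^{-\zeta^2s}$.*

The proof is in Appendix B. The main result of this section is deterministic.

**Theorem 5.3.** *Let $P,Q$ be $1$-subgaussian with $H(P,Q)\le\delta$. Let $\eta\le\epsilon$ and*
$$\epsilon+\sqrt{\epsilon\eta\log(1/\epsilon)}\le\zeta\le\delta\le1/4 .$$
*Let $x_1,\dots,x_s$ be $\zeta$-regular for $P$, and let $x'_1,\dots,x'_s$ be $\zeta$-regular for $Q$. Let $S$ arise from the $x_j$ by at most $\eta s$ deletions and $\epsilon s$ insertions. From $S$, the $x_j'$, $\zeta$ and $\delta$, one can compute in time $\mathrm{poly}(n,s,1/\zeta)$ a vector $\hat\mu$ with*
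$$\|\hat\mu-\mu_P\|\le C\sqrt{\zeta\delta}.$$
*An exhaustive variant, slower by a factor $2^{O(n)}$, needs only $\epsilon\le\zeta\le\delta\le1/4$.*

We prove it in the next two subsections. Translate so that the $x'_j$ have mean zero, and put $\widehat\Sigma=\frac1s\sum_jx'_jx_j'^{\mathsf T}$ and $k=\lceil\log(1/\zeta)\rceil$. By (R1) and Claim 3.1, $\|\mu_Q\|\le C\zeta$ and $\|\mu_P\|\le C\delta$. In particular, for unit $u$ the sixth moment of $\langle u,x\rangle$ is at most $C$ under both distributions.

Apply Claim 3.1 to $\langle u,x\rangle^2$ and use (R1) for both samples. For a large absolute constant $C_2$ this gives
$$\Big\|\frac1s\sum_jx_jx_j^{\mathsf T}-\widehat\Sigma\Big\|\le C_2\delta.\tag{6}$$
Next, $p\log(e/p)\le3k(p+\zeta^2)$, as one sees by comparing $p$ with $\zeta^2$. So for $a,p$ as in (R3) and every projection of rank at most $k$,
$$\frac1s\sum_ja_j\|\Pi x_j\|^2\le C_2k(p+\zeta^2).\tag{7}$$

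### 5.2 Filtering Outside a Small Subspace

If $n\le k$, or in the exhaustive variant, set $\Pi=I$ and $\bar x=0$ and skip this step. Otherwise give every $x\in S$ weight $\omega_x=1$, and repeat the following.

1. Let $\Gamma=\frac1s\sum_{x\in S}\omega_xxx^{\mathsf T}-\widehat\Sigma$. Let $\Pi$ project onto its top $k$ eigenvectors.
2. If the $k$th largest eigenvalue of $\Gamma$ is at most $5C_2\delta$, return $\Pi$ and $\bar x=\frac1s\sum_{x\in S}\omega_xx$.
3. Otherwise put $h(x)=\|\Pi x\|^2\,\mathbf 1[\|\Pi x\|^2>2C_2k]$. Multiply each $\omega_x$ by $1-h(x)/h_{\max}$, where $h_{\max}$ is the largest score of a point of positive weight.

**Lemma 5.4.** *The loop stops within $|S|$ updates, and then $\|(I-\Pi)(\bar x-\mu_P)\|\le C\sqrt{\zeta\delta}$.*

*Proof.* Consider one update. Let $F=\frac1s\sum_jh(x_j)$, and let $p$ be the fraction of the $x_j$ with positive score. Then $2C_2kp\le F\le C_2k(p+\zeta^2)$ by (7). Hence $F\le2C_2k\zeta^2$.

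On the other hand, $\mathrm{tr}(\Pi\Gamma)>5C_2k\delta$. Deleting or downweighting clean points only decreases their second moment. So by (6), the set $O$ of inserted points satisfies $\frac1s\sum_{x\in O}\omega_x\|\Pi x\|^2>4C_2k\delta$. Those below the threshold contribute at most $2C_2k\epsilon$. Therefore
$$\frac1s\sum_{x\in O}\omega_xh(x)\ge2C_2k\zeta .$$
It follows that $h_{\max}>0$ and some weight drops to zero. It also follows that the clean points lose at most $\zeta$ times as much weight as the inserted points. Over all updates they lose at most $\zeta\epsilon s\le\zeta^2s$.

At termination, let $a_j$ be the weight missing from $x_j$, with $a_j=1$ if it was deleted. Then $\sum_ja_j\le ps$, where now $p=\eta+\zeta^2$. Let $u$ be a unit vector with $\Pi u=0$, so that $u^{\mathsf T}\Gamma u\le5C_2\delta$. By (7) and then (6),
$$\frac1s\sum_ja_j\langle u,x_j\rangle^2\le2C_2kp,\qquad\frac1s\sum_{x\in O}\omega_x\langle u,x\rangle^2\le6C_2\delta+2C_2kp .$$
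Write $s\bar x=\sum_jx_j-\sum_ja_jx_j+\sum_{x\in O}\omega_xx$. Use (R1) on the first sum and Cauchy–Schwarz on the other two:
$$|\langle u,\bar x-\mu_P\rangle|\le C\big(\zeta+p\sqrt k+\sqrt{\epsilon\delta}+\sqrt{\epsilon kp}\big).$$
Since $k\le2\log(1/\zeta)$ and $\epsilon\le\zeta$, we have $\zeta k\le1$ and $\eta^2k\le\epsilon\eta k\le2\zeta^2$. So the second and fourth terms are $O(\zeta)$. ∎

### 5.3 Estimation Inside the Subspace

Put $R=(\delta/\zeta)^{1/3}\ge1$. For a unit vector $u$, define
$$f_u(x)=R\sin\frac{\langle u,x\rangle}R,\qquad z_u=\frac1s\sum_{x\in S}f_u(x)-\frac1s\sum_jf_u(x'_j).$$

**Lemma 5.5.** *If $\epsilon\le\zeta$, then $|z_u-\langle u,\mu_P\rangle|\le C\sqrt{\zeta\delta}$ for every unit vector $u$.*

*Proof.* The corruptions change $z_u$ by at most $2\epsilon R$. So (R2), applied to $u/R$ for both samples, gives
$$|z_u-(\mathbb E_Pf_u-\mathbb E_Qf_u)|\le CR\zeta.$$
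The remainder $\langle u,x\rangle-f_u(x)$ is at most $|\langle u,x\rangle|^3/(6R^2)$ in absolute value. Its variance is therefore at most $C/R^4$ under both distributions. By Claim 3.1, its two means differ by at most $C\delta/R^2$. As $\|\mu_Q\|\le C\zeta$, the total error is at most
$$C(R\zeta+\delta/R^2)\le C\zeta^{2/3}\delta^{1/3}\le C\sqrt{\zeta\delta}.\qquad∎$$

*Proof of Theorem 5.3.* Take a $1/2$-net of the unit sphere in the range of $\Pi$, of size $e^{O(\mathrm{rank}\,\Pi)}$. This is $\mathrm{poly}(1/\zeta)$, or $2^{O(n)}$ in the exhaustive variant. By linear programming, find $y$ in the range of $\Pi$ that minimizes $\max_u|z_u-\langle u,y\rangle|$ over the net. Comparing with the candidate $\Pi\mu_P$ and using Lemma 5.5, we get $|\langle u,y-\Pi\mu_P\rangle|\le C\sqrt{\zeta\delta}$ on the net. Hence $\|y-\Pi\mu_P\|\le C\sqrt{\zeta\delta}$. Output $\hat\mu=y+(I-\Pi)\bar x$ and undo the translation. Lemma 5.4 bounds the remaining error. ∎

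## 6 Learning Algorithm

We return to $P=M(\phi,\sigma)$ and the hypotheses of Theorem 1.3. Let $S$ be the multiset of observed ballots. Its empirical distribution is within total variation distance $\epsilon$ of that of the clean sample.

### 6.1 Basic Subroutines

The rough estimate comes from known results, which Appendix B identifies.

**Fact 6.1.** *Under the hypotheses of Theorem 1.3 on $s,\epsilon,\eta,\gamma$, the mean of a distribution on $\mathbb R^n$ with covariance $O(1)\cdot I$ or smaller can be estimated from an $(\epsilon,\eta)$-corrupted sample in polynomial time, with error $O(\sqrt\xi)$ and failure probability $\gamma$.*

**Claim 6.2.** *With probability at least $1-\gamma/10$, one can compute a power of two $w$ with $\ell\le w\le C\ell$.*

*Proof.* Let $q_1\le q_3$ be the lower and upper quartiles of $v_\pi[1]$ over $S$, and put $r=q_3-q_1+1$. By the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality, the clean empirical distribution function of $v_\pi[1]$ is accurate to $0.01$ with the stated probability.

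Since $\epsilon\le1/8$, the interval $[q_1,q_3]$ then has $P$-probability at least $1/3$. Lemma 3.4(1) gives $12r\ge\ell$. Likewise, each of the events $v_\pi[1]\le q_1$ and $v_\pi[1]\ge q_3$ has probability at least $0.1$. Chebyshev's inequality gives $r\le C\ell$. Let $w$ be the least power of two that is at least $12r$. ∎

Only $O(1)$ values of $w$ are consistent with the claim, and we call them *admissible*.

Next we fit $\phi$ to a given ranking $\tau$. Let $F_x$ be the distribution function of $W$ under $M(x,\tau)$, which can be computed by convolution. Let $\widehat F_\tau(t)=\frac1s|\{\pi\in S:d(\pi,\tau)\le t\}|$. Define $\mathrm{Fit}(\tau)$ to be a multiple $x\in[0,1]$ of $1/(n^2s)$ that minimizes $\|\widehat F_\tau-F_x\|_\infty$.

Call the clean sample *$\kappa$-typical for $\tau$* if its empirical distribution function of $d(\cdot,\tau)$ is uniformly within $\kappa$ of the one under $P$. For fixed $\tau$, the DKW inequality bounds the probability that this fails by $2e^{-2\kappa^2s}$.

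**Lemma 6.3.** *Suppose the clean sample is $\kappa$-typical for $\tau$, where $\kappa\ge\xi$ and $\kappa+\rho(\tau)$ is below a small absolute constant. Let $\psi=\mathrm{Fit}(\tau)$ and $Q=M(\psi,\tau)$. Then $\ell(\psi)\le2\ell$, and both $\ell\sqrt n\,|\psi-\phi|$ and $D_{\rm TV}(P,Q)$ are at most $C(\kappa+\rho(\tau))$. If $\phi\ge1/2$, so is $H(P,Q)$.*

*Proof.* By (2), $\|\widehat F_\tau-F_\phi\|_\infty\le\epsilon+\kappa+C\rho(\tau)$. By Fact 3.3(3), some grid point $x$ has $\|F_x-F_\phi\|_\infty\le1/s$. Hence $\|F_\psi-F_\phi\|_\infty\le C(\kappa+\rho(\tau))$. The likelihood ratio of $M(\psi,\tau)$ to $M(\phi,\tau)$ is monotone in $W$, so $\|F_\psi-F_\phi\|_\infty$ equals their total variation distance. All the conclusions now follow from Lemma 3.6, (2), (4) and the triangle inequality. ∎

### 6.2 Algorithm Description

The algorithm uses large absolute constants $T,K,A$ and a small absolute constant $\zeta_*$, chosen in that order. The constants $C,C_3,C_4$ in this section do not depend on these four.

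If $n\le\log s$, or if we allow time $2^{O(n)}\mathrm{poly}(s)$, we use the exhaustive variant of Theorem 5.3 and set $\zeta=A\xi$. Otherwise we set $\zeta=A\alpha$. We assume here that $\zeta\le\zeta_*$, leaving the other case to Section 7.1. Put
$$\zeta_t=2^t\zeta,\qquad\delta_t=C_3K\zeta_t,\qquad\Lambda_t=\frac{\zeta_t}{\sqrt n}\mathbb Z^n,\qquad t_0=\Big\lceil\tfrac12\log_2(1/\zeta)\Big\rceil .$$
Then $\sqrt\zeta\le\zeta_{t_0}\le2\sqrt\zeta$, and rounding to $\Lambda_t$ moves a vector by at most $\zeta_t/2$.

> **Full Algorithm**
>
> Compute $w$ by Claim 6.2. Apply Fact 6.1 to the vectors $v_\pi/w$, $\pi\in S$, and round the result to $y_{t_0}\in\Lambda_{t_0}$. For $t=t_0,t_0-1,\dots,0$:
>
> 1. Set $\tau_t=\mathrm{sort}(y_t)$, $\psi_t=\mathrm{Fit}(\tau_t)$ and $Q_t=M(\psi_t,\tau_t)$.
> 2. If $1-\psi_t\ge3\zeta^{1/3}$ or $t=0$, output $(\psi_t,\tau_t)$ and stop.
> 3. Draw $s$ rankings from $Q_t$. Map them and $S$ through $Y^{\tau_t}/(2T)$. Apply Theorem 5.3 with parameters $\zeta_t,\delta_t$ to get $\hat\mu$.
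> 4. Round $2T\hat\mu+\mathbb E_{Q_t}Z^{\tau_t}$ to $y_{t-1}\in\Lambda_{t-1}$.

**Theorem 6.4.** *With probability at least $1-\gamma$, the output $(\tilde\phi,\tilde\sigma)$ satisfies*
$$\rho(\tilde\sigma)+\ell\sqrt n\,|\tilde\phi-\phi|+D_{\rm TV}(P,M(\tilde\phi,\tilde\sigma))=O(\zeta).$$
*If $1-\phi\ge4\zeta^{1/3}$, the bound improves to $O(\xi)$.*

### 6.3 The Good Event

For admissible $w$ and $0\le t\le t_0$, let
$$\mathcal N_{w,t}=\{\mathrm{sort}(y):y\in\Lambda_t,\ \|y-\mu/w\|\le K\zeta_t\}.$$
This set does not depend on the sample. The lattice cubes around these points $y$ lie in a ball of radius $(K+1)\zeta_t$, and the unit ball has volume at most $(5/\sqrt n)^n$. So $|\mathcal N_{w,t}|\le(5K+5)^n$. By Lemma 3.4(2), and since $\zeta_*$ is small,
$$\rho(\tau)\le CK\zeta_t\le1/4\qquad\text{for all }\tau\in\mathcal N_{w,t}.\tag{8}$$

**Lemma 6.5.** *With probability at least $1-\gamma$, all of the following hold.*

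1. *The computed $w$ is admissible, the rough estimate is within $C\sqrt\xi$ of $\mu/w$, and the clean sample is $2\xi$-typical for $\sigma$.*
2. *For all admissible $w$, all $t$ and all $\tau\in\mathcal N_{w,t}$, the clean sample is $\zeta_t$-typical for $\tau$, and its image under $Y^\tau/(2T)$ is $\zeta_t$-regular for the image of $P$.*
3. *In each round with $\tau_t\in\mathcal N_{w,t}$, the image of the simulated sample is $\zeta_t$-regular for the image of $Q_t$.*

*Proof.* For large $C_0$, the first item fails with probability at most $\gamma/2$. Here we apply Fact 6.1 to each admissible $w$, with $\gamma$ reduced by a constant factor.

By (8) and Lemma 4.1(1), all the image distributions in the other two items are $1$-subgaussian. By Lemma 5.2 and the DKW inequality, these items fail with probability at most
$$C(5K+5)^n\sum_{t\ge0}e^{-\zeta_t^2s}.$$
Since $\zeta_t^2s\ge4^tA^2(n+\log(1/\gamma))$, this is at most $\gamma/2$ when $A$ is large in terms of $K$. ∎

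### 6.4 Analysis of Iterative Refinement

*Proof of Theorem 6.4.* Assume the event of Lemma 6.5. We show by downward induction that every round that is reached satisfies
$$\|y_t-\mu/w\|\le K\zeta_t.\tag{9}$$
For $t=t_0$ this holds when $K$ is large, because $\sqrt\xi\le\zeta_{t_0}$.

Suppose (9) holds, so that $\tau_t\in\mathcal N_{w,t}$. By (8) and Lemma 6.3, for a large enough $C_3$, each of
$$\rho(\tau_t),\qquad\ell\sqrt n\,|\psi_t-\phi|,\qquad D_{\rm TV}(P,Q_t)$$
is at most $\delta_t$. So is $H(P,Q_t)$ if $\phi\ge1/2$. Also $\ell(\psi_t)\le2w$. As $\zeta_*$ is small, $\delta_t\le2C_3K\sqrt\zeta\le\zeta^{1/3}\le1/8$.

Suppose first that $1-\psi_t\ge3\zeta^{1/3}$, which is always so if $1-\phi\ge4\zeta^{1/3}$. Then $1-\phi\ge2\zeta^{1/3}$. Hence $\|v_{\tau_t}-v_\sigma\|\le1/2$, which forces $\tau_t=\sigma$. The output is $(\mathrm{Fit}(\sigma),\sigma)$, and Lemma 6.3 with $\kappa=2\xi$ gives the bound $O(\xi)$.

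Otherwise $1-\phi<4\zeta^{1/3}\le1/2$, so $H(P,Q_t)\le\delta_t$. If $t=0$, we are done, since $\delta_0=O(\zeta)$. If $t>0$, the hypotheses of Theorem 5.3 and Lemma 4.1(2) hold. Since $\mu/w=\mathbb E_PY^{\tau_t}+\mathbb E_PZ^{\tau_t}$, they give
$$\begin{aligned}\|2T\hat\mu+\mathbb E_{Q_t}Z^{\tau_t}-\mu/w\|&\le CT\sqrt{\zeta_t\delta_t}+C\delta_t(e^{-T/4}+\delta_t)\\&\le C_4\Big(e^{-T/4}+\frac T{\sqrt K}+K\sqrt{\zeta_*}\Big)K\zeta_t .\end{aligned}$$
Choose $T$, then $K$, and finally $\zeta_*$, so that each of the three terms in parentheses is at most $1/(12C_4)$. The error is then at most $K\zeta_t/4=K\zeta_{t-1}/2$. Rounding adds at most $\zeta_{t-1}/2$, which proves (9) for $t-1$. ∎

## 7 Final Steps

### 7.1 Constant Accuracy

When $\zeta>\zeta_*$, no refinement is needed.

**Lemma 7.1.** *Under the hypotheses of Theorem 1.3, one can find in polynomial time, with probability at least $1-\gamma$, a pair $(\psi,\tau)$ with $\rho(\tau)\le C$ and $\ell\sqrt n\,|\psi-\phi|\le C$.*

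*Proof.* Compute $w$ and the rough estimate. Round the estimate to $n^{-1/2}\mathbb Z^n$ and sort it to get $\tau$. As in Section 6.3, $\rho(\tau)\le C$, and $\tau$ lies in a fixed list of $e^{O(n)}$ rankings. For large $C_0$ we may therefore assume that the clean sample is $0.01$-typical for $\tau$.

Let $\hat m$ be a median of $W=d(\pi,\tau)$ over $S$. Each of the events $W\le\hat m$ and $W\ge\hat m$ has $P$-probability at least $1/4$. We claim that $|\hat m-m(\phi)|\le C\ell\sqrt n$.

If $\phi\ge1/2$, then $D_{\rm KL}(P\,\|\,M(\phi,\tau))\le C$ by Fact 3.3(1). So both events have probability at least $c$ under $M(\phi,\tau)$, and the claim follows from Claim 3.5 and Chebyshev's inequality. If $\phi<1/2$, then $d(\tau,\sigma)\le C$ by Fact 3.3(2). We then apply Chebyshev's inequality to $d(\pi,\sigma)$ under $P$.

The function $m$ is increasing, and it is $n^4$-Lipschitz by Fact 3.3(3). By bisection, find $\psi$ that minimizes $|m(\psi)-\hat m|$ up to an additive $1$. Then $|m(\psi)-m(\phi)|\le C\ell\sqrt n$. By (3), (4) and Claim 3.5,
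$$|m(\psi)-m(\phi)|\ge cn\ell^2\min\{|\psi-\phi|,\ 1/(4\ell)\}.$$
So either $\ell\sqrt n\,|\psi-\phi|\le C$, or $n\le C$. In the latter case the bound is trivial, because $\ell\le n$. ∎

### 7.2 Putting Everything Together

*Proof of Theorem 1.3.* Note that $\alpha\le\xi+\sqrt\xi$. So if $\zeta>\zeta_*$, both $\alpha$ and $\xi$ are $\Omega(1)$. Then (b) is trivial and (a) follows from Lemma 7.1.

If $\zeta\le\zeta_*$, Theorem 6.4 gives everything except the bound $|\tilde\phi-\phi|=O(\xi/\sqrt n)$. It gives that bound too if the exhaustive variant is used or if $1-\phi\ge4\zeta^{1/3}$. In the remaining case,
$$\ell\ge\min\{\log s,\ \zeta^{-1/3}/4\}.$$
We have $\alpha/\xi\le1+\sqrt{\log(1/\xi)}$, together with $\xi\ge s^{-1/2}$ and $\xi\ge\alpha^2/4$. Hence $\alpha/\xi=O(\ell)$, and the bound $O(\alpha/(\ell\sqrt n))$ implies the one we need.

Finally, there are $O(\log s)$ rounds, and $n\le s$ and $1/\zeta\le\sqrt s$. The polynomial time algorithm uses the exhaustive variant only when $n\le\log s$. So its running time is $\mathrm{poly}(s)$. ∎

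## Appendix A: Lower Bound Proofs

### A.1 A Hypercube of Mallows Models

Let $m=\lfloor n/2\rfloor$. For $z\in\{\pm1\}^m$, let $\sigma_z$ be the identity ranking with the pair $(2i-1,2i)$ exchanged whenever $z_i=-1$.

Encode a ranking $\pi$ as a pair $(x,\bar\pi)$. Here $x_i=1$ if $2i-1$ precedes $2i$, and $x_i=-1$ otherwise. The ranking $\bar\pi$ is $\pi$ with each pair put in increasing order within its two positions. Then
$$d(\pi,\sigma_z)=d(\bar\pi,\mathrm{id})+|\{i:x_i\ne z_i\}|.$$
So under $M(\phi,\sigma_z)$, the variables $x$ and $\bar\pi$ are independent, and the law of $\bar\pi$ does not depend on $z$. The products $x_iz_i$ are independent with mean $b=(1-\phi)/(1+\phi)$.

Suppose $z$ and $z'$ differ in $r$ places and $b\sqrt r\le1$. A direct count, and the standard comparison of two binomial distributions, give
$$(1-\phi)\|v_{\sigma_z}-v_{\sigma_{z'}}\|\ge b\sqrt r,\qquad D_{\rm TV}(M(\phi,\sigma_z),M(\phi,\sigma_{z'}))\ge cb\sqrt r.\tag{10}$$

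*Proof of Theorem 1.4(a).* Take $b=c/\sqrt s$ with $c$ small. The KL divergence between the laws of $s$ draws from any two of these models is at most $3smb^2=3c^2m$. There are $e^{m/8}$ sign vectors at pairwise Hamming distance at least $m/4$. So for $m$ above an absolute constant, Fano's inequality and (10) give error $\Omega(\sqrt{n/s})$ with probability at least $1/3$. For smaller $m$, use two models and Pinsker's inequality.

Now take $b=\epsilon/10$ and two sign vectors at distance one. The two models have total variation distance $b$. Couple their samples so that each pair of draws differs with probability $b$. With probability at least $0.9$, at most $\epsilon s$ pairs differ. The adversary then inserts the partner of each differing draw, which produces the same multiset in both cases. By (10), the error for one of the models is $\Omega(\epsilon)$ with probability at least $0.45$. ∎

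### A.2 Moment Matching

In the SQ model, an *$(\epsilon,\eta)$-corruption* of a distribution is obtained by removing mass at most $\eta$, adding mass at most $\epsilon$, and renormalizing. Let $\nu_a$ be the product distribution on $\{\pm1\}^m$ whose coordinates have mean $a/\sqrt m$.

**Lemma A.1.** *For each $k\ge2$ there is $c'\in(0,1]$, depending only on $k$, such that the following holds. Fix $0<\eta\le\epsilon\le1/8$ and put $\delta=\frac{c'}2\sqrt{\epsilon\eta\log(1/\epsilon)}$. For all large $m$, some $(\epsilon,\eta)$-corruption $\nu$ of $\nu_\delta$ has a density $g=\nu/\nu_0$ whose Fourier coefficients satisfy*
$$\hat g(I)^2\le\frac9\epsilon\binom m{k+1}^{-1}\qquad\text{for all }I\ne\emptyset .$$

*Proof.* Put $B=\sqrt{\log(1/\epsilon)}\ge1$ and $\lambda=c'B\sqrt{\eta/\epsilon}\le B$. Then $\delta=\epsilon\lambda/2\le1$. Let $X=\sum_ix_i/\sqrt m$ and $\chi=\prod_ix_i$. Constants $C_k$ depend only on $k$.

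We first spend insertions to cancel the mean. Consider the signed measure
$$\Delta=\nu_\delta+\tfrac\epsilon2\nu_{-\lambda}-(1+\tfrac\epsilon2)\nu_0 .$$
For $j\le k$, the moment $\mathbb E_{\nu_a}X^j$ is a polynomial in $a$ of degree at most $j$. Its coefficients are at most $C_k$, since at most $C_km^{(i+j)/2}$ index sequences of length $j$ have exactly $i$ indices of odd multiplicity. The constant and linear terms cancel in $\Delta$. Hence
$$\Big|\int(X/B)^j\,d\Delta\Big|\le C_k\epsilon\lambda^2/B^2=C_kc'^2\eta .$$
Also $|\int X^j\chi\,d\Delta|\le3m^{k/2}(B/\sqrt m)^{m-k}$, which tends to zero. So for large $m$, the numbers $r_{j,\pm}=\int_{\chi=\pm1}(X/B)^j\,d\Delta$ are at most $C_kc'^2\eta$ in absolute value for $0\le j\le k$.

We next cancel these moments with a small correction. Let $L_\pm$ be the set of values in $[-B,B]$ that $X$ takes on $\{\chi=\pm1\}$. Each is an arithmetic progression of step $4/\sqrt m$. As $m\to\infty$, the Gram matrix of $1,t,\dots,t^k$ under the uniform distribution on $L_\pm/B$ converges to their Gram matrix on $[-1,1]$, which is invertible.

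So there are polynomials $p_\pm$ of degree at most $k$, bounded by $C_kc'^2\eta$ on $[-1,1]$, with
$$\frac1{|L_\pm|}\sum_{t\in L_\pm}p_\pm(t/B)\,(t/B)^j=r_{j,\pm}\qquad(0\le j\le k).$$
Let the signed measure $\Delta'$ spread mass $p_\pm(t/B)/|L_\pm|$ uniformly over the slice $\{X=t\}$, for each $t\in L_\pm$. This mass is at most $C_kc'^2\eta/\sqrt m$ in absolute value. By the local limit theorem, for large $m$ each such slice has $\nu_\delta$-mass at least $ce^{-B^2}/\sqrt m=c\epsilon/\sqrt m$. Thus for small $c'$ we have $|\Delta'|\le\nu_\delta$ pointwise, and $|\Delta'|$ has total mass at most $\eta/2$. Consequently
$$\nu=\frac{\nu_\delta+\frac\epsilon2\nu_{-\lambda}-\Delta'}{1+\epsilon/2}$$
is a probability distribution and an $(\epsilon,\eta)$-corruption of $\nu_\delta$.

The measure $\nu-\nu_0$ is proportional to $\Delta-\Delta'$, so it annihilates $X^j$ and $X^j\chi$ for $j\le k$. The sum of all characters of degree $j$ is a polynomial of degree $j$ in $X$, and $g$ is symmetric. Hence $\hat g(I)=0$ if $1\le|I|\le k$ or $|I|\ge m-k$. Every other nonzero level consists of at least $\binom m{k+1}$ equal coefficients.

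Finally, $\nu\le2\nu_\delta+\nu_{-\lambda}$ and $\mathbb E_{\nu_0}(\nu_a/\nu_0)^2\le e^{a^2}$. So $\mathbb E_{\nu_0}g^2\le9e^{B^2}=9/\epsilon$, and Parseval's identity finishes the proof. ∎

*Proof of Theorem 1.4(b).* Take $g$ and $\delta$ from Lemma A.1, and choose $\phi$ so that $b=\delta/\sqrt m$. Define a distribution $P_z$ on rankings by giving $x$ the density $g(x_1z_1,\dots,x_mz_m)$ and drawing $\bar\pi$ independently from its usual law. This is an $(\epsilon,\eta)$-corruption of $M(\phi,\sigma_z)$. Define $P_0$ in the same way with $x$ uniform.

For a query $f$, let $h(x)\in[-1,1]$ be its average over $\bar\pi$. Then
$$\mathbb E_{P_z}f-\mathbb E_{P_0}f=\sum_{I\ne\emptyset}\hat g(I)\hat h(I)\prod_{i\in I}z_i .$$
For uniform $z$, the mean square of this difference is at most $\max_{I\ne\emptyset}\hat g(I)^2$.

Let the oracle answer $\mathbb E_{P_0}f$ whenever that is within tolerance. Fix the coins of the algorithm, and consider its run when every answer is $\mathbb E_{P_0}f$. By Chebyshev's inequality, this is its actual run for all but a fraction
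$$\frac{9q}{\epsilon\theta^2}\binom m{k+1}^{-1}$$
of the vectors $z$. If $q/\theta^2<n^k$, this fraction tends to zero.

By (10), for a small absolute constant $c$, the vectors $z$ for which the output of this run has error at most $c\delta$ form a set of Hamming diameter less than $m/4$. Such a set has measure at most $e^{-m/8}$. Averaging over the coins, the algorithm achieves error $c\delta$ with probability $o(1)$ for a random $z$. Take $c_k=cc'/2$. ∎

## Appendix B: Omitted Proofs from Sections 5 and 6

*Proof of Lemma 5.2.* Since $\zeta^2s\ge n\ge1$, constant factors in the failure probability can be absorbed into $C_1$. Condition (R1) is the standard concentration of the mean and second moment of subgaussian vectors. Both errors are $O(\sqrt{(n+t)/s}+(n+t)/s)$ with probability $1-2e^{-t}$ [Ver18, Chapter 4].

For (R2), the functions $\sin$ and $\cos-1$ are $1$-Lipschitz and vanish at zero. By symmetrization and contraction, the expected supremum over $u$ is at most $C\,\mathbb E\|\frac1s\sum_j\pm g_j\|\le C\sqrt{n/s}$, where the signs are random. Changing one point changes the supremum by at most $2/s$, so McDiarmid's inequality gives (R2).

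For (R3), fix $r\ge1$ and a set $J$ of $m\ge1$ indices. Let $G$ be the matrix with rows $g_j$, $j\in J$. Let $N$ be the supremum of $\langle G,U\rangle$ over matrices $U$ of rank at most $r$ and Frobenius norm $1$. Then $\sum_{j\in J}\|\Pi g_j\|^2\le N^2$ for every projection of rank $r$.

This set of matrices has a $1/4$-net of size at most $36^{(m+n+1)r}$ [CP11, Lemma 3.1]. A difference of two of its members is a sum of two Frobenius-orthogonal matrices of rank at most $r$. So $N$ is at most the maximum over the net plus $\frac{\sqrt2}4N$, and hence at most twice that maximum.

Each $\langle G,U\rangle$ is centered and $1$-subgaussian. Take a union bound over the net and over the at most $(es/m)^m$ sets $J$, allotting failure probability $2^{-m-r}e^{-\zeta^2s}/3$ to each pair $(m,r)$. Simultaneously for all $J$ and $\Pi$, we get
$$\sum_{j\in J}\|\Pi g_j\|^2\le C\big((m+n)r+m\log(es/m)+\zeta^2s\big).$$
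Given weights $a$, put each $j$ into $J$ with probability $a_j$. The right side is concave and increasing in $m\in[0,s]$. Jensen's inequality and $n\le\zeta^2s$ now give (R3). ∎

*Sources for Fact 6.1.* Discard or add arbitrary points so that exactly $s$ remain. The result differs from the clean sample by at most $\epsilon s$ replacements. When $\epsilon$ is below an absolute constant, [DKP20, Proposition 1.6] gives polynomial time and error $O(\sqrt\epsilon+\sqrt{(n+\log(1/\gamma))/s})$ with probability $1-\gamma$.

For larger $\epsilon\le1/8$, we need only error $O(1)$. By [CSV17, Proposition B.1], for $s\ge n$, with probability $1-e^{-\Omega(s)}$ some $99\%$ of the clean points have a second moment matrix of norm $O(1)$ about the true mean. The survivors among them make up more than $3/4$ of the data. They have covariance of norm $O(1)$, and their mean is within $O(1)$ of the true mean. Whenever such a subset exists, the filter of [ZJS20] finds its mean to within $O(1)$ in polynomial time. ∎
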